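# The rearrangement-invariant hull of generalised Besov–Morrey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the generalised Besov–Morrey space $\mathcal N^s_{\varphi,p,q}$ consists of locally integrable functions. In every such case we identify its rearrangement-invariant hull, on $\mathbb R^d$ and on bounded open sets, for arbitrary $\varphi\in\mathcal G_p$. This gives the growth envelope function at $0$ and at $\infty$, together with the fine index. It settles the cases left open by Haroske, Moura and Skrzypczak.

## 1. Introduction

### Setting

Let $0<p<\infty$, $0<q\le\infty$, $s\in\mathbb R$ and $1/q'=(1-1/q)_+$. Let $\varphi\in\mathcal G_p$, that is, $\varphi$ is positive and nondecreasing on $(0,\infty)$ and $t^{-d/p}\varphi(t)$ is nonincreasing. We normalise $\varphi(1)=1$. Functions are complex-valued. Write $\mathcal D_j$ for the half-open dyadic cubes of side $2^{-j}$, and $I=[0,1)^d$.

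The generalised Morrey space $\mathcal M=\mathcal M_{\varphi,p}$ has the quasi-norm
$$\|g\|_{\mathcal M}=\sup_{Q\text{ dyadic}}\varphi(\ell(Q))\Big(\frac1{|Q|}\int_Q|g|^p\Big)^{1/p}.$$
Let $(\eta_j)_{j\ge0}$ be a smooth dyadic resolution of unity and put $f_j=\mathcal F^{-1}(\eta_j\hat f)$. The space $X=\mathcal N^s_{\varphi,p,q}(\mathbb R^d)$ of Nakamura, Noi and Sawano [NNS] consists of all $f\in\mathcal S'$ with
$$\|f\|_X=\big\|(2^{js}\|f_j\|_{\mathcal M})_{j\ge0}\big\|_{\ell_q}<\infty .$$
It is a quasi-Banach space, and $\mathcal S\hookrightarrow X\hookrightarrow\mathcal S'$. Put
$$m_j=\varphi(2^{-j})^p,\qquad a_j=2^{-js}\varphi(2^{-j})^{-1},\qquad \kappa=\lim_{t\to\infty}t^{-d/p}\varphi(t).$$
Then
$$m_0=a_0=1,\qquad 2^{-d}m_j\le m_{j+1}\le m_j. \tag{1}$$

Call $\Omega$ *admissible* if it is a nonempty bounded open set, or if $\Omega=\mathbb R^d$ and $\kappa>0$. Let $g^*$ denote the nonincreasing rearrangement of $g$. If $X\subset L_1^{\rm loc}$, the *growth envelope function* on $\Omega$ is
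$$\mathcal E_G(t)=\sup\{(f|_\Omega)^*(t):\|f\|_X\le1\}.$$
Suppose that it is equivalent near $0$ to a continuous, nonincreasing, unbounded function $E$. The *fine index* is then the infimum of all $v\le\infty$ such that
$$\Big(\int_0^\varepsilon \big((f|_\Omega)^*/E\big)^v\,d(-\log E)\Big)^{1/v}\lesssim\|f\|_X;$$
see [H, T]. Implicit constants may depend on $d,s,p,q,\varphi,\Omega$.

### Previous results

For general $\varphi$, the best results I know are those of Haroske, Moura and Skrzypczak [HMS], quoted here from the arXiv version. They found the growth envelope of $\mathcal M$. They showed that $X\hookrightarrow L_\infty$ exactly when $(a_j)\in\ell_{q'}$, and that otherwise $\mathcal E_G\equiv\infty$ on $\mathbb R^d$ if $\kappa=0$. The following gaps remained.

1. For $p<1$ and $\varphi(0+)=0$, they have only a sufficient condition for $X\subset L_1^{\rm loc}$ (Theorem 3.9).
2. For $s>0$ and $\kappa>0$, they prove $\mathcal E_G(t)\gtrsim t^{-1/p}\varphi^{-1}(t^{1/p})^s$. Apart from classical Besov spaces, they have a matching upper bound only if $\varphi(t)\sim t^\alpha$ near $0$, $s<\alpha$, and $1/q\ge\max\{1/2,(1-s/\alpha)/p\}$ (Proposition 3.16). For $s=\alpha$ their lower bound is logarithmic and their upper bound is a power (Example 3.18).
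3. For $s=0$ and $\kappa>0$, they obtain $\mathcal E_G(t)\sim t^{-1/p}$ if $\varphi(0+)=0$. If $\varphi(0+)>0$ and $1<q\le2$, they obtain only $|\log t|^{1/q'}\lesssim\mathcal E_G(t)\lesssim|\log t|^{2/q'}$ (Proposition 3.14).
4. The fine index of $X$ is not determined.

More is known for special $\varphi$. Growth envelopes of classical Besov spaces are in [H, T, V], and their rearrangement-invariant hulls go back to Netrusov [N]; see also [GK]. Envelopes for $\varphi(t)=t^{\alpha}$ on bounded domains are in [HMSS]. Seeger and Trebels [ST] found the envelope function $|\log t|^{1/q'}$ of the periodic space $B^0_{\infty,q}$. Embeddings within the scale $\mathcal N^s_{\varphi,p,q}$ are characterised in [HMS2] on $\mathbb R^d$ and in [HMS3] on bounded domains.

### Results

**Theorem 1.** *$X\subset L_1^{\rm loc}$ if and only if one of the following holds:*

- **(A)** *$s>0$ and $\big(2^{-js}\varphi(2^{-j})^{p-1}\big)_j=(a_jm_j)_j\in\ell_{q'}$;*
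- **(B)** *$s=0$, $\varphi(0+)=0$, $p\ge1$ and $q\le\min(p,2)$;*
- **(C)** *$s=0$, $\varphi(0+)>0$ and $q<2$;*
- **(D)** *$s=0$, $\varphi(0+)>0$ and $q=2$.*

The summability condition in (A) is automatic if $p\ge1$ or $\varphi(0+)>0$.

In each case define a function $E$ on $(0,1)$ and two exponents $u,w$ as follows.

| Case | $E(t)$ | $u$ | $w$ |
|---|---|---|---|
| (A) | $\Vert (a_j)_{j:\,m_j\ge t}\Vert_{\ell_{q'}}$ | $q$ | $p$ |
| (B) | $t^{-1/p}$ | $p$ | $p$ |
| (C) | $(\log(e/t))^{1/q'}$ | $q$ | $\max(p,q)$ |
| (D) | $(\log(e/t))^{1/2}$ | $\infty$ | $\max(p,2)$ |

For nonincreasing $h\ge0$ and $0<v\le\infty$ put, with $\sup\emptyset=0$,
$$\|h\|_{\Lambda_v(E)}=\Big\|\Big(2^{-n}\sup\{h(t):0<t<1,\ E(t)\le2^n\}\Big)_{n\ge0}\Big\|_{\ell_v}.$$
This is a discrete form of the integral defining the fine index; see (L3) below. Let $Y(\Omega)$ consist of the measurable functions $g$ on $\Omega$ with
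$$\|g\|_Y=\|g^*\|_{\Lambda_u(E)}+\|g^*\|_{L_w(1,\infty)}<\infty .$$
In case (D) we require in addition that $g^*(t)=o(E(t))$ as $t\to0$.

**Theorem 2 (main theorem).** *Assume one of (A)–(D).*

*(i) If $\Omega$ is admissible and $f\in X$, then $f|_\Omega\in Y(\Omega)$ and $\|f|_\Omega\|_Y\lesssim\|f\|_X$.*

*(ii) If $\Omega$ is admissible and $g\in Y(\Omega)$, there is $f\in X$ with $\|f\|_X\lesssim\|g\|_Y$ and $(f|_\Omega)^*(t)\ge g^*(t)$ for all $t>0$.*

*(iii) Let $\kappa=0$. If $E$ is bounded, then $X\hookrightarrow L_\infty$ and some $f\in X$ has $f^*\ge1$ on $(0,\infty)$. Otherwise some $f\in X$ has $f^*\equiv\infty$.*

Thus $Y(\Omega)$ is the rearrangement-invariant hull of $X|_\Omega$. In particular, $X|_\Omega$ embeds into a rearrangement-invariant quasi-normed function lattice if and only if $Y(\Omega)$ does.

**Corollary 3.** *Assume one of (A)–(D) and let $\Omega$ be admissible. Then $\mathcal E_G(t)\sim E(t)$ for $0<t<\min(1,|\Omega|)$. If $E$ is unbounded, the fine index is $u$. If $\Omega=\mathbb R^d$, then $\mathcal E_G(t)\sim t^{-1/w}$ for $t\ge1$.*

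**Corollary 4.** *Assume (A). Let $0<r<\infty$, $0<v\le\infty$ and $1/q^*=(1/v-1/q)_+$. For nonempty bounded open $\Omega$, the space $X|_\Omega$ embeds into the Lorentz space $L_{r,v}(\Omega)$ if and only if*
$$\big(2^{-js}\varphi(2^{-j})^{p/r-1}\big)_{j\ge0}\in\ell_{q^*}. \tag{2}$$
*Moreover, $X\hookrightarrow L_{r,v}(\mathbb R^d)$ if and only if (2) holds, $\kappa>0$, and either $r>p$ or $r=p\le v$.*

**Examples.** Assume (A).

- If $\varphi(t)\sim t^\alpha$ near $0$ and $s<\alpha$, the envelope is $(t^{-(1-s/\alpha)/p},\,q)$, with no further restriction on $q$.
- Suppose $q>1$, $s<d/p$ and $\varphi(t)\sim t^s|\log t|^\beta$ near $0$. The envelope is $(|\log t|^{1/q'-\beta},\,q)$ for $\beta<1/q'$, and $((\log|\log t|)^{1/q'},\,q)$ for $\beta=1/q'$. The choice $\beta=0$ is the open critical case in gap 2.

**What is new.** Theorem 1 closes gap 1, and Corollary 3 closes gaps 2–4. Theorem 2(i),(ii) is stronger than the envelope statement, because it describes every rearrangement that can be dominated by an element of $X$. Two phenomena appear for $s=0$ and $\varphi(0+)>0$: the fine index jumps from $q$ to $\infty$ at $q=2$, and the decay at infinity depends on $q$. The other parts of Theorem 1, and essentially Theorem 2(iii), are in [HMS]. Short proofs are included for completeness.

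## 2. Tools

We use repeatedly that convolution with $(2^{-\theta|n|})_n$, $\theta>0$, is bounded on every $\ell_v$, $0<v\le\infty$.

### The functionals $\Lambda_v(E)$

Let $E:(0,1)\to[1,\infty)$ be nonincreasing.

- **(L1)** Equivalent functions $E$ give equivalent functionals. This follows by shifting $n$.
- **(L2)** We have $h(t)\le2E(t)\|h\|_{\Lambda_v(E)}$; choose $n$ with $E(t)\le 2^n<2E(t)$. Hence $\|h\|_{\Lambda_\infty(E)}\sim\sup h/E$. If $E$ is bounded, then $\|h\|_{\Lambda_v(E)}\sim\sup h$.
- **(L3)** If $E$ is continuous and unbounded and $v<\infty$, then $\|h\|_{\Lambda_v(E)}^v\sim\int_0^1(h/E)^v\,d(-\log E)$. To see this, split the integral at the points where $E=2^n$ and use the monotonicity of $h$.
- **(L4)** Suppose $E$ is *doubling*, that is, $E(t/2)\lesssim E(t)$. Shifting $n$ gives $\|h(\varepsilon\,\cdot)\|_{\Lambda_v(E)}\le C_\varepsilon\|h\|_{\Lambda_v(E)}$ for $0<\varepsilon<1$. Interpolating between the points $2^{-k}$ shows that $E$ is equivalent to a continuous nonincreasing function.

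By (L3), $\|h\|_{\Lambda_u(E)}\sim\|h\|_{L_p(0,1)}$ in case (B). In case (C) with $q>1$,
$$\|h\|_{\Lambda_q(E)}^q\sim\int_0^1\Big(\frac{h(t)}{\log(e/t)}\Big)^q\frac{dt}t\lesssim\sum_{l\ge0}\big(2^{-l/q'}h(2^{-2^l})\big)^q. \tag{3}$$

### Estimates for single blocks

For $f\in X$ put $c_j=2^{js}\|f_j\|_{\mathcal M}$. The standard estimate for band-limited functions [DHR, Appendix A] states that
$$|f_j(x)|^p\lesssim2^{jd}\int|f_j(y)|^p(1+2^j|x-y|)^{-d-1}\,dy .$$
Splitting the integral over the cubes of $\mathcal D_j$ gives $\|f_j\|_\infty\lesssim a_jc_j$.

Let $U$ be bounded, or let $U=\mathbb R^d$ and $\kappa>0$. The definition of $\mathcal M$ gives $\|f_j\|_{L_p(U)}\lesssim2^{-js}c_j$. By Hölder's inequality,
$$\|f_j\|_{L_r(U)}\lesssim a_jm_j^{1/r}c_j\qquad(p\le r\le\infty). \tag{4}$$
We also use the classical embedding
$$B^0_{r,q}(\mathbb R^d)\hookrightarrow L_r(\mathbb R^d)\qquad(1\le r<\infty,\ q\le\min(r,2)). \tag{5}$$

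### Synthesis

Fix a real $\psi\in C_c^\infty((0,1)^d)$ whose moments of order at most $d/p+|s|$ vanish and which equals $1$ on some cube $P\in\mathcal D_b$. To obtain it, take a bump function and correct its moments in a ball disjoint from its support. Let $\Psi$ be the $\mathbb Z^d$-periodisation of $\psi$.

An *array* is a sequence $\lambda=(\lambda_j)_{j\ge0}$ of real functions such that $\lambda_j$ is constant on each cube of $\mathcal D_j$. Put
$$\|\lambda\|=\big\|(2^{js}\|\lambda_j\|_{\mathcal M})_j\big\|_{\ell_q},\qquad S\lambda=\sum_{j\ge0}\lambda_j\,\Psi(2^j\cdot).$$
The functions $\psi(2^j\cdot-z)$, $z\in\mathbb Z^d$, are a fixed multiple of smooth atoms. The atomic synthesis theorem ([NNS, Theorem 4.4], restated in [HMS2, Section 2]) therefore says that if $\|\lambda\|<\infty$, then the series converges in $\mathcal S'$ and
$$\|S\lambda\|_X\lesssim\|\lambda\|. \tag{6}$$

Every series constructed below is locally finite outside a closed null set. So if its distributional sum is regular, it equals the pointwise sum almost everywhere. Rearrangements of $S\lambda$ refer to the pointwise sum.

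If a function is supported in a dyadic cube, only subcubes of that cube matter in its $\mathcal M$-norm, because $t^{-d/p}\varphi(t)$ is nonincreasing.

Let $\lambda$ be supported in $I$, and let $R=2^{-l}(z+I)\in\mathcal D_l$ with $l\ge0$. Define $\lambda^R_{j+l}=\lambda_j(2^l\cdot-z)$ for $j\ge0$, and $\lambda^R_j=0$ for $j<l$. Since $\varphi$ is nondecreasing,
$$S\lambda^R=(S\lambda)(2^l\cdot-z),\qquad\|\lambda^R\|\le2^{ls}\|\lambda\|. \tag{7}$$

## 3. The space $\Lambda_q(E)$ for positive smoothness

In this section $s>0$ and $E$ is given by row (A) of the table. The summability condition in (A) is not needed. For a nonnegative sequence $c$ put
$$Tc(t)=\sum_{j:\,m_j\ge t}c_ja_j\qquad(0<t<1).$$

**Lemma 5.** *The function $E$ is finite and doubling. For nonincreasing $h\ge0$,*
$$\|h\|_{\Lambda_q(E)}\sim\inf\{\|c\|_{\ell_q}:c\ge0,\ h\le Tc\text{ on }(0,1)\}.$$

*Proof.* If $m_j\ge t$, then $a_j\le2^{-js}t^{-1/p}$. Hence $E(t)<\infty$.

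If $m_j\ge t$ for all $j$, then $E(t/2)=E(t)$. Otherwise let $J$ be the largest index with $m_J\ge t$. By (1) we have $t>2^{-d}m_J$, so
$$2^{-Js}t^{-1/p}\le2^{d/p}a_J. \tag{8}$$
Therefore
$$E(t/2)\le E(t)+\sum_{j>J}2^{-js}(t/2)^{-1/p}\lesssim E(t)+a_J\lesssim E(t).$$

Put $A_j=\|(a_i)_{i\le j}\|_{\ell_{q'}}$ and $\Gamma_i=\{j:2^{i-1}<A_j\le2^i\}$ for $i\ge0$. If $E(t)\le2^n$ and $m_j\ge t$, then $A_j\le2^n$. For such $t$, Hölder's inequality gives
$$Tc(t)\le\sum_{i\le n}2^i\|c\|_{\ell_q(\Gamma_i)}.$$
Hence $\|Tc\|_{\Lambda_q(E)}\lesssim\|c\|_{\ell_q}$.

Conversely, let $\|h\|_{\Lambda_q(E)}<\infty$. If $E$ is bounded, take $c=(\sup h,0,0,\dots)$.

Otherwise $A_j\to\infty$ and $m_j\to0$. Let $B\ge2(1+2^{d/p})$ be a power of $2$. By (1), $A_{j+1}\le(B/2)A_j$. Put $J_{-1}=-1$ and $J_n=\min\{j:A_j\ge B^n\}$ for $n\ge0$. Then $B^n\le A_{J_n}\le B^{n+1}/2$. Since $q'\ge1$, the $\ell_{q'}$-norm of $(a_j)$ on the block $J_{n-1}<j\le J_n$ is at least $B^n/2$.

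Let $H_n=\sup\{h(t):E(t)\le B^{n+1}\}$. By duality, choose $c\ge0$ on the $n$th block with $\sum c_ja_j=H_n$ and with $\ell_q$-norm at most $2B^{-n}H_n$. Then $\|c\|_{\ell_q}\lesssim\|h\|_{\Lambda_q(E)}$.

Given $t$, let $n$ be the largest index with $m_{J_n}\ge t$. Then $E(t)\le A_{J_{n+1}-1}<B^{n+1}$, so $h(t)\le H_n\le Tc(t)$. ∎

In cases (B)–(D) the function $E$ is clearly doubling too.

Now suppose in addition that $m_j\to0$. Put $\delta=|P|/2=2^{-db-1}$ and
$$j_0=0,\qquad j_{k+1}=\min\{j:m_j\le\delta m_{j_k}\},\qquad t_k=m_{j_k}.$$
By (1), $j_{k+1}>j_k+b$ and $2^{-d}\delta t_k\le t_{k+1}\le\delta t_k$. Moreover,
$$m_j\sim t_k,\qquad a_j\sim2^{-(j-j_k)s}a_{j_k}\qquad(j_k\le j<j_{k+1}). \tag{9}$$

For a nonnegative sequence $\gamma$ put
$$h_\gamma=\sum_{k\ge0}\gamma_ka_{j_k}\chi_{(0,t_k]}.$$
Each $h_\gamma$ has the form $Tc$ with $\|c\|_{\ell_q}=\|\gamma\|_{\ell_q}$. Conversely, given $c\ge0$, define $\gamma$ by $\gamma_ka_{j_k}=\sum_{j_k\le j<j_{k+1}}c_ja_j$. By (9), $\gamma_k\lesssim\max_{j_k\le j<j_{k+1}}c_j$. Hence
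$$Tc\le h_\gamma,\qquad\|\gamma\|_{\ell_q}\lesssim\|c\|_{\ell_q}. \tag{10}$$

## 4. Upper bounds

We prove the sufficiency in Theorem 1 together with Theorem 2(i). Let $f\in X$ and $c_j=2^{js}\|f_j\|_{\mathcal M}$. In this section $f^*$ means $(f|_\Omega)^*$.

### Case (A)

Let $U$ be bounded. By (4), $\|f_j\|_{L_1(U)}\lesssim a_jm_jc_j$ if $p<1$, and $\|f_j\|_{L_1(U)}\lesssim2^{-js}c_j$ if $p\ge1$. Both bounds are summable. Thus $f=\sum f_j$ converges absolutely in $L_1^{\rm loc}$.

Put $\tilde c_J=\sup_{j\ge J}2^{-(j-J)s/2}c_j$. Then $c\le\tilde c$ and $\|\tilde c\|_{\ell_q}\lesssim\|c\|_{\ell_q}$. By (4) and the $\min(1,p)$-triangle inequality,
$$\Big\|\sum_{j\ge J}f_j\Big\|_{L_p(\Omega)}\lesssim2^{-Js}\tilde c_J.$$
Taking $J=0$ bounds $\|f^*\|_{L_p(1,\infty)}$.

Let $0<t<1$. If $m_j\ge t$ for all $j$, then $\|f\|_\infty\lesssim Tc(t)$. Otherwise take $J$ as in (8). Chebyshev's inequality gives
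$$f^*(t)\le\sum_{j<J}\|f_j\|_\infty+t^{-1/p}\Big\|\sum_{j\ge J}f_j\Big\|_{L_p(\Omega)}\lesssim\sum_{j\le J}a_j\tilde c_j=T\tilde c(t).$$
Lemma 5 now yields $\|f^*\|_{\Lambda_q(E)}\lesssim\|f\|_X$.

### Case (B)

We must show that $\|f\|_{L_p(\Omega)}\lesssim\|f\|_X$. For $\Omega=\mathbb R^d$ this follows from (4) and (5).

For bounded $\Omega$, choose $\theta\in\mathcal S$ with $|\theta|\ge1$ on $\Omega$ and with $\hat\theta$ supported in a small ball about $0$. Summing over unit cubes gives $\|\theta f_j\|_p\lesssim c_j$. The spectrum of $\theta f_j$ meets $\operatorname{supp}\eta_k$ only when $|j-k|\le C$. By Young's inequality, $\|\theta f\|_{B^0_{p,q}}\lesssim\|c\|_{\ell_q}$, and (5) applies.

### Cases (C) and (D)

Here $a_j\sim m_j\sim1$. As in [ST], we pass to dyadic martingales. Let $U$ be the union of the cubes of $\mathcal D_0$ that meet $\Omega$. Let $\mathbb E_k$ denote averaging over the cubes of $\mathcal D_k$. Put $\mathbb D_0=\mathbb E_0$ and $\mathbb D_k=\mathbb E_k-\mathbb E_{k-1}$ for $k\ge1$. Then
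$$\|\mathbb D_kf_j\|_\infty\lesssim2^{-|j-k|}c_j.$$
For $k\ge j$ this follows from (4) and Bernstein's inequality $\|\nabla f_j\|_\infty\lesssim2^j\|f_j\|_\infty$. For $k<j$, the spectrum of $f_j$ lies in an annulus, so $f_j=\operatorname{div}V_j$ with $\|V_j\|_\infty\lesssim2^{-j}c_j$. The divergence theorem on each cube then gives the bound.

Put $r_0=\max(1,p)$. By (4), $\|\mathbb D_kf_j\|_{L_{r_0}(U)}\lesssim c_j$. Hölder's inequality gives, with $C$ independent of $r$,
$$\|\mathbb D_kf_j\|_{L_r(U)}\le C2^{-|j-k|/2}c_j\qquad(r\ge2r_0). \tag{11}$$

For real $F\in L_r(U)$ and $2\le r<\infty$ we have the known inequality (cf. [P])
$$\|F\|_r^2\le(r-1)\sum_k\|\mathbb D_kF\|_r^2. \tag{12}$$
Indeed, let $x=\mathbb E_{k-1}F$ and $y=\mathbb D_kF$, so that $\int|x|^{r-2}xy=0$. The function $\tau\mapsto\|x+\tau y\|_r^2$ has derivative $0$ at $0$. By Hölder's inequality its second derivative is at most $2(r-1)\|y\|_r^2$. Hence $\|x+y\|_r^2\le\|x\|_r^2+(r-1)\|y\|_r^2$. Induction and Fatou's lemma give (12).

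Apply (11) and (12) to real and imaginary parts. For every finite set $\Gamma\subset\mathbb N_0$ we get
$$\Big\|\sum_{j\in\Gamma}f_j\Big\|_{L_r(U)}\le C\sqrt r\,\|c\|_{\ell_2(\Gamma)}\qquad(2r_0\le r<\infty). \tag{13}$$
Since $q\le2$, the series $\sum f_j$ converges unconditionally in $L_r(U)$. So $f$ is regular, and (13) also holds for infinite $\Gamma$.

Let $c_1^*\ge c_2^*\ge\dots$ be the rearrangement of $c$. We split the series as one does for Rademacher sums [MS]. Estimate the $n$ blocks with the largest $c_j$ in $L_\infty$. Estimate the rest by Chebyshev's inequality and (13) with $r=2r_0n$. This gives
$$f^*(2^{-n})\lesssim\sum_{i\le n}c_i^*+\sqrt n\Big(\sum_{i>n}(c_i^*)^2\Big)^{1/2}\qquad(n\ge1). \tag{14}$$

*If $q=2$,* then for each fixed $N\ge0$ and all $n>N$, the right side of (14) is at most
$$\sum_{i\le N}c_i^*+2\sqrt n\Big(\sum_{i>N}(c_i^*)^2\Big)^{1/2}.$$
Taking $N=0$ gives $f^*\lesssim E\|f\|_X$. Taking $N$ large gives $f^*=o(E)$.

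*If $1<q<2$,* put $\beta_i=2^{i/q}c^*_{2^i}$ for $i\ge0$, so that $\|\beta\|_{\ell_q}\lesssim\|c\|_{\ell_q}$. By (14),
$$2^{-l/q'}f^*(2^{-2^l})\lesssim\sum_{i\le l}2^{-(l-i)/q'}\beta_i+\sum_{i\ge l}2^{-(i-l)(1/q-1/2)}\beta_i.$$
Now (3) gives $\|f^*\|_{\Lambda_q(E)}\lesssim\|f\|_X$.

*If $q\le1$,* then $\|f\|_\infty\lesssim\sum c_j\le\|f\|_X$.

It remains to bound $\|f^*\|_{L_w(1,\infty)}$, where $w=\max(p,q)$. For bounded $\Omega$ it is $\lesssim f^*(1/2)$. For $\Omega=\mathbb R^d$, (4) gives $\|f_j\|_w\lesssim c_j$. If $w\ge1$, apply (5). If $w<1$, the series converges uniformly and $\|f\|_w^w\le\sum\|f_j\|_w^w\lesssim\|c\|_{\ell_q}^w$. ∎

## 5. Extremal functions

### Three constructions

The first construction stacks all frequencies on one Cantor-type set. The set must be spread evenly enough to satisfy the Morrey condition at every scale. It must also stay inside the regions where the earlier oscillating atoms equal $1$.

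**Lemma 6.** *Let $s>0$ and $m_j\to0$. For every nonnegative $\gamma\in\ell_q$ there is an array $\lambda$ supported in $I$ with*
$$\|\lambda\|\lesssim\|\gamma\|_{\ell_q},\qquad(S\lambda)^*(\delta t/2)\ge h_\gamma(t)\quad(0<t<1).$$
*If $\gamma$ has finitely many nonzero terms, so does $\lambda$.*

*Proof.* Let $\tilde m_\nu$ be the largest integer power of $2$ not exceeding $m_\nu$. Then $\tilde m_{\nu+1}/\tilde m_\nu\in\{1,2^{-1},\dots,2^{-d}\}$ and $\tilde m_{j_{k+1}}\le\delta\tilde m_{j_k}$. Define
$$\mu_\nu=\min\big\{\tilde m_\nu,\ 2^{-d\min(\nu-j_k,\,b)}\,\tilde m_{j_k}\big\}\qquad(j_k\le\nu\le j_{k+1}).$$
At both endpoints this equals $\tilde m_\nu$, so the definition is consistent. It has the following properties:

- $\delta m_\nu\le\mu_\nu\le m_\nu$;
- $2^d\mu_{\nu+1}/\mu_\nu$ is an integer between $1$ and $2^d$;
- this integer equals $1$ for $j_k\le\nu<j_k+b$.

We construct sets $I=F_0\supset F_1\supset\dots$, where $F_\nu$ is a union of cubes of $\mathcal D_\nu$. To obtain $F_{\nu+1}$, keep exactly $2^d\mu_{\nu+1}/\mu_\nu$ children of each cube of $F_\nu$. In the $b$ steps following $j_k$ only one child is kept. Choose it so that each cube $2^{-j_k}(z+I)$ of $F_{j_k}$ shrinks to $2^{-j_k}(z+P)$. Then
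$$|F_\nu|=\mu_\nu,\qquad\Psi(2^{j_k}\cdot)=1\ \text{ on }F_{j_k+b}.$$

Let $Q\in\mathcal D_\nu$ with $0\le\nu\le j$. The density $|F_j\cap Q|/|Q|$ is either $0$ or $\mu_j/\mu_\nu$, so $m_\nu|F_j\cap Q|/|Q|\le m_j/\delta$. The same bound is trivial for $\nu>j$. Hence $\|\chi_{F_j}\|_{\mathcal M}^p\le m_j/\delta$.

Put $\lambda_{j_k}=\gamma_ka_{j_k}\chi_{F_{j_k}}$, and $\lambda_j=0$ for all other $j$. Then $\|\lambda\|\le\delta^{-1/p}\|\gamma\|_{\ell_q}$. The series is locally finite outside the null set $\bigcap_\nu\overline{F_\nu}$.

On $F_{j_k+b}\setminus F_{j_{k+1}}$ the sum equals $\sum_{i\le k}\gamma_ia_{j_i}$, which is the value of $h_\gamma$ on $(t_{k+1},t_k]$. This set has measure at least $2\delta\tilde m_{j_k}-\delta\tilde m_{j_k}>\delta t_k/2$. The claim follows. ∎

**Lemma 7.** *Let $\varphi(0+)=0$. Let $\zeta$ be real, $\mathbb Z^d$-periodic and constant on the cubes of $\mathcal D_N$. For all large $M$, the function $\zeta_M=\chi_I\,\zeta(2^M\cdot)$ satisfies $\|\zeta_M\|_{\mathcal M}\le\|\zeta\|_{L_p(I)}$. On the probability space $I$, it has the same distribution as $\zeta$ and is independent of $\Psi(2^j\cdot)$ for each $j\ge M+N$.*

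*Proof.* Dyadic subcubes of $I$ of side at least $2^{-M}$ consist of whole periods of $\zeta_M$. They contribute at most $\|\zeta\|_{L_p(I)}$ to the Morrey norm. Smaller cubes contribute at most $\varphi(2^{-M})\|\zeta\|_\infty$, which tends to $0$. Independence holds because $\zeta_M$ is constant on each period cube of $\Psi(2^j\cdot)$. ∎

The third construction uses the central limit theorem, as Rodin and Semenov [RS] did for Rademacher series.

**Lemma 8.** *Put $G_N=N^{-1/2}\chi_I\sum_{i=1}^N\Psi(2^{iN}\cdot)$. For $s=0$, the corresponding array has norm $N^{1/q-1/2}$. There is $\sigma>0$ such that for every $\tau\in(0,1/2)$ and all sufficiently large $N$,*
$$G_N^*(t)\ge\sigma\sqrt{\log(1/t)}\qquad(\tau\le t\le1/2).$$

*Proof.* The first claim holds because $\|\chi_I\|_{\mathcal M}=1$.

We have $\|\Psi-\mathbb E_N\Psi\|_\infty\lesssim2^{-N}$. The functions $(\mathbb E_N\Psi)(2^{iN}x)$, $1\le i\le N$, depend on disjoint blocks of binary digits of $x$. So on $I$ they are independent, identically distributed and uniformly bounded. They have mean $0$, and their variance tends to $\|\psi\|_2^2$.

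By Lindeberg's theorem, $G_N$ converges in distribution to a nondegenerate centred normal variable $Z$. Hence $G_N^*\to Z^*$ pointwise on $(0,1)$. The convergence is uniform on $[\tau,1/2]$, because the functions are monotone and $Z^*$ is continuous. Finally, $Z^*(t)\sim\sqrt{\log(1/t)}$ on $(0,1/2]$. ∎

### Prescribing the rearrangement near zero

**Proposition 9.** *Assume one of (A)–(D). There is $\varepsilon_0\in(0,1)$ with the following property. Let $h\ge0$ be nonincreasing with $\|h\|_{\Lambda_u(E)}<\infty$, and in case (D) let $h=o(E)$ at $0$. Then there is an array $\lambda$ supported in $I$ with*
$$\|\lambda\|\lesssim\|h\|_{\Lambda_u(E)},\qquad(S\lambda)^*(\varepsilon_0t)\ge h(t)\quad(0<t<1).$$

*Proof.* If $E$ is bounded, take the single term $\lambda_0=(\sup h)\chi_I$ and $\varepsilon_0=|P|$. From now on $E$ is unbounded.

**Case (A).** Here $m_j\to0$. Combine Lemma 5, (10) and Lemma 6.

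**Case (C).** Apply the construction of case (A) with $t^{d/p}$ in place of $\varphi$ and $d/p$ in place of $s$. For these parameters $a_j=1$ and $m_j=2^{-jd}$, so the function in row (A) is equivalent to $(\log(e/t))^{1/q'}$. We obtain an array with the required lower bound and with
$$\big\|(2^{jd/p}\|\lambda_j\|_p)_j\big\|_{\ell_q}\lesssim\|h\|_{\Lambda_q(E)}.$$
For the original $\varphi$ we have $\|\lambda_j\|_{\mathcal M}\le\|\lambda_j\|_\infty\le2^{jd/p}\|\lambda_j\|_p$. This proves case (C).

**Gluing.** Cases (B) and (D) use the following device. Let $s=0$. The cubes $R_n=2^{-n-1}(e_1+I)$, $n\ge0$, are disjoint, lie in $I$, and accumulate only at $0$.

Let $\lambda^{(n)}$ be arrays supported in $I$, each with finitely many nonzero terms and with $\|\lambda^{(n)}\|\lesssim2^{-n}$. Put $\lambda=\sum_n(\lambda^{(n)})^{R_n}$. By (7) and the $\min(1,p,q)$-triangle inequality,
$$\|\lambda\|\lesssim1,\qquad(S\lambda)^*(|R_n|t)\ge(S\lambda^{(n)})^*(t). \tag{15}$$

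**Case (B).** Normalise $\int_0^1h^p=1$ and put $h_k=h(2^{-k})$. Then $\sum_{k\ge1}2^{-k}h_k^p\le2$. Choose $1=k_0<k_1<\dots$ with
$$k_n>nd,\qquad\sum_{k\ge k_n}2^{-k}h_k^p\le2\cdot2^{-n(d+p)}.$$

For each $n$, take a dyadic step function $\zeta^{(n)}$ on $I$ that equals $h_k$ on a set of measure $2^{nd-k}$ for $k_n\le k<k_{n+1}$, and vanishes elsewhere. These sets can be chosen disjoint because $k_n>nd$. We have $\|\zeta^{(n)}\|_{L_p(I)}\lesssim2^{-n}$.

Extend $\zeta^{(n)}$ periodically. Lemma 7 gives a one-term array $\lambda^{(n)}$ with $\|\lambda^{(n)}\|\lesssim2^{-n}$ whose sum equals $h_k$ on a set of measure at least $|P|2^{nd-k}$, for each of these $k$.

After gluing, $S\lambda=h_k$ on a set of measure at least $2^{-d}|P|2^{-k}$, for every $k\ge1$. Thus for $2^{-k}\le t<2^{1-k}$,
$$h(t)\le h_k\le(S\lambda)^*(2^{-d-1}|P|t).$$

**Case (D).** Normalise $\sup h/E=1$. Choose $\tau_n\in(0,1/2)$ such that $h\le2^{-n-1}E$ on $(0,\tau_n)$. Let $\lambda^{(n)}$ be the array of $2^{-n}G_{N_n}$, where $N_n$ is given by Lemma 8 for $\tau=\tau_n$. Glue these arrays and put $f=S\lambda$.

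Let $h(t)>0$, and choose $n\ge0$ with $2^{-n-1}E(t)<h(t)\le2^{-n}E(t)$. Then $t\ge\tau_n$.

If $t\le|R_n|^2$, then $\tau_n\le t/|R_n|\le\sqrt t\le1/2$. By (15),
$$f^*(t)\ge\sigma2^{-n}\sqrt{\tfrac12\log(1/t)}\gtrsim h(t).$$
If $t>|R_n|^2$, then, using (15) on $R_0$,
$$h(t)\lesssim2^{-n}\sqrt{n+1}\lesssim1\lesssim f^*(|R_0|/2).$$
In both cases $h(t)\lesssim f^*(2^{-d-1}t)$. Multiplying $\lambda$ by a constant finishes the proof. ∎

## 6. Completion of the proofs

### Necessity in Theorem 1

Let $X\subset L_1^{\rm loc}$. By the closed graph theorem and (6),
$$\|S\lambda\|_{L_1(I)}\lesssim\|\lambda\| \tag{16}$$
for all arrays supported in $I$ with finitely many nonzero terms. Testing with $\chi_I\Psi(2^j\cdot)$ gives $1\lesssim2^{js}$. So $s\ge0$.

Let $s>0$. If $\varphi(0+)>0$, then (A) holds automatically. Otherwise (10), Lemma 6 and (16) give, for every finitely supported $c\ge0$,
$$\sum_jc_ja_jm_j=\int_0^1Tc\le\int_0^1h_\gamma\le\frac2\delta\|S\lambda\|_1\lesssim\|c\|_{\ell_q}.$$
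Hence $(a_jm_j)\in\ell_{q'}$, which is (A).

Let $s=0$. Lemma 8 and (16) give $1\lesssim N^{1/q-1/2}$ for large $N$, so $q\le2$.

Suppose also that $\varphi(0+)=0$. Let $N=2^{nd}$, and let $\zeta^1,\dots,\zeta^N$ be the periodised indicators of the cubes of $\mathcal D_n$ in $I$. Take $M$ so large that Lemma 7 applies to all of them. The functions $g_i=\zeta^i_M\Psi(2^{M+n+i}\cdot)$ have disjoint supports, and $\|g_i\|_1=\|\psi\|_1/N$.

Applying (16) to $g_1$ gives $N^{-1}\lesssim N^{-1/p}$. Applying it to $\sum_ig_i$ gives $1\lesssim N^{1/q-1/p}$. Hence $p\ge1$ and $q\le p$. ∎

### Theorem 2(ii)

Fix a dyadic cube $R\subset\Omega$ with $|R|\le1$, and put $\varepsilon=\varepsilon_0|R|$. Since $E$ is doubling, Proposition 9 applies to $h(t)=g^*(\varepsilon t)$. By (L4), (6) and (7), the real function $f^{(1)}=S\lambda^R$ vanishes outside $R$ and satisfies
$$\|f^{(1)}\|_X\lesssim\|g\|_Y,\qquad(f^{(1)})^*\ge g^*\ \text{ on }(0,\varepsilon).$$

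It suffices to find a real $f^{(2)}$ with $\|f^{(2)}\|_X\lesssim\|g\|_Y$ and $(f^{(2)}|_\Omega)^*\ge g^*$ on $[\varepsilon,\infty)$. Then $f=f^{(1)}+\mathrm i f^{(2)}$ has the required properties. Note that $g^*(\varepsilon)\lesssim\|g\|_Y$ by (L2).

If $\Omega$ is bounded, take $f^{(2)}=g^*(\varepsilon)\theta$, where $\theta\in C_c^\infty$ is a fixed real function equal to $1$ on $\Omega$.

If $\Omega=\mathbb R^d$, put $y_n=g^*(\max(\varepsilon,n|P|))$ for $n\ge0$. By monotonicity, $\|y\|_{\ell_w}\lesssim\|g\|_Y$. Define a new array as follows.

- If $w=p$, let $\lambda_0=\sum_ny_n\chi_{ne_1+I}$, and $\lambda_j=0$ for $j\ge1$.
- If $w=q>p$, so that $s=0$, let $\lambda_n=y_n\chi_{ne_1+I}$ for all $n$.

In both cases $\|\lambda\|\le\|y\|_{\ell_w}$. The function $f^{(2)}=S\lambda$ equals $y_n$ on a subset of $ne_1+I$ of measure $|P|$. Thus for $t\ge\varepsilon$ and $n=\lfloor t/|P|\rfloor$, we get $(f^{(2)})^*(t)\ge y_n\ge g^*(t)$. ∎

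### Theorem 2(iii)

If $E$ is bounded, then $(a_j)\in\ell_{q'}$, and $\|f\|_\infty\lesssim\sum a_jc_j\lesssim\|f\|_X$.

Since $\kappa=0$, the numbers $N_\nu=2^{\nu d}\varphi(2^\nu)^{-p}$, $\nu\ge0$, are at least $1$, nondecreasing and unbounded. Choose $0\le\nu_1<\nu_2<\dots$ with $N_{\nu_i}\ge i$, and put $z_i=2^{\nu_i}e_1$. A dyadic cube of side $2^\nu$ that contains $n\ge2$ of the cubes $z_i+I$ must be $[0,2^\nu)^d$ with $\nu>\nu_n$. So every dyadic cube of side $2^\nu\ge1$ contains at most $N_\nu$ of them.

Consequently, if $\lambda$ is supported in $I$, the array $\sum_i\lambda(\cdot-z_i)$ has the same norm as $\lambda$. Its sum $f$ satisfies $f^*\equiv\|S\lambda\|_\infty$. Take $\lambda$ from Proposition 9 with $h=\sqrt E$. Then $f^*\ge\sup\sqrt E$ everywhere. ∎

### Corollary 3

By Theorem 2 we may replace $X|_\Omega$ by $Y(\Omega)$. The upper bounds for $\mathcal E_G$ follow from (L2) and from $(t-1)g^*(t)^w\le\|g\|_Y^w$ for $t>1$.

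For the lower bounds, let $g$ be the indicator of a subset of $\Omega$ with measure in $(t,2t]$. If $t<1/2$, then $\|g\|_Y\lesssim1/E(2t)\lesssim1/E(t)$. If $t\ge1/2$, then $\|g\|_Y\lesssim t^{1/w}$.

Let $E$ be unbounded. By (L1), (L3) and (L4), the fine index is the infimum of all $v$ with $\|g^*\|_{\Lambda_v(E)}\lesssim\|g\|_Y$. This inequality holds for $v\ge u$.

To see that it fails for $v<u$, take $g_N$ with $g_N^*=\min(E,2^N)$ almost everywhere on $(0,\min(1,|\Omega|))$ and $g_N^*=0$ afterwards. These functions are bounded, so they lie in $Y(\Omega)$ also in case (D). The $n$th term defining $\|g_N^*\|_{\Lambda_v(E)}$ is at most $\min(1,2^{N-n})$. Since $E$ is doubling and unbounded, this term is $\gtrsim1$ for $n_0\le n\le N$, with $n_0$ fixed. Hence $\|g_N^*\|_{\Lambda_v(E)}\sim N^{1/v}$ and $\|g_N\|_Y\sim N^{1/u}$ for large $N$. ∎

### Corollary 4

Let $\Omega$ be bounded. By Theorem 2 and (L2), the embedding holds if and only if $\|h\|_{L_{r,v}(0,1)}\lesssim\|h\|_{\Lambda_q(E)}$ for all nonincreasing $h\ge0$. If $\varphi(0+)>0$, both this inequality and (2) hold.

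Otherwise, by Lemma 5 and (10), the inequality is equivalent to $\|h_\gamma\|_{L_{r,v}}\lesssim\|\gamma\|_{\ell_q}$ for all $\gamma\ge0$. Since $2^{-d}\delta\le t_{k+1}/t_k\le\delta$,
$$\|h_\gamma\|_{L_{r,v}}\sim\Big\|\Big(t_k^{1/r}\sum_{i\le k}\gamma_ia_{j_i}\Big)_k\Big\|_{\ell_v}\sim\big\|(t_k^{1/r}a_{j_k}\gamma_k)_k\big\|_{\ell_v}.$$
The multipliers from $\ell_q$ to $\ell_v$ are exactly the sequences in $\ell_{q^*}$. So the condition is $(t_k^{1/r}a_{j_k})_k\in\ell_{q^*}$. By (9) this is equivalent to $(m_j^{1/r}a_j)_j\in\ell_{q^*}$, which is (2).

On $\mathbb R^d$, Theorem 2(iii) rules out $\kappa=0$. If $\kappa>0$, Theorem 2 shows that the only additional requirement comes from the sequence $(g^*(n))_{n\ge1}$. It is $\ell_p\hookrightarrow\ell_{r,v}$, which holds exactly when $r>p$ or $r=p\le v$. ∎

**Remark (Morrey spaces).** Let $\varphi(0+)=0$ and let $\Omega$ be admissible. Then the hull of $\mathcal M_{\varphi,p}|_\Omega$ is exactly $L_p(\Omega)$. The inclusion in $L_p(\Omega)$ is clear. Conversely, given $g\in L_p(\Omega)$, apply Theorem 2(ii) to $|g|^p$ and the space $\mathcal N^0_{\varphi^p,1,1}\hookrightarrow\mathcal M_{\varphi^p,1}$, and take $|f|^{1/p}$. This contains Theorem 2.17(b) and Corollary 2.20 of [HMS] and extends them to bounded open sets.
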